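\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dx}{\partial_x}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{PairTh}{Classification Theorem}
\newtheorem*{TrioTh}{Trio Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Bi-Hamiltonian structures and quadratic Lie algebras]{Bi-Hamiltonian
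structures of KdV type,\\ Monge metrics and\\ quadratic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the compatibility problem for an arbitrary non-degenerate homogeneous
second-order Hamiltonian operator and a first-order Hamiltonian operator of
Ferapontov type, in any number of components. Compatible pairs correspond to
quadratic Lie algebras with a distinguished subspace, and the Hamiltonian
property of the first-order operator becomes the Jacobi identity of the algebra.
Every complex simple Lie algebra gives a pair of local operators. Hamiltonian
trios correspond to pencils of such data. In dimension $4$ we list all trios in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

Several classical integrable hierarchies have a bi-Hamiltonian structure
$(P,Q+\epsilon R)$, where $P$, $Q$ are homogeneous Hamiltonian operators of the
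first order, $R$ is one of higher order, and
\[
[P,Q]=[P,R]=[Q,R]=0 .
\]
Such \emph{trios} go back to Olver and Rosenau \cite{OR}, and the resulting
structures are said to be \emph{of KdV type} \cite{LSV}. This paper is about the
case in which $R$ has order two. A basic example is the Kaup--Broer trio
\[
P=\begin{pmatrix}0&\dx\\ \dx&0\end{pmatrix},\quad
Q=\begin{pmatrix}2\dx&\dx u^1\\ u^1\dx&u^2\dx+\dx u^2\end{pmatrix},\quad
R=\begin{pmatrix}0&-\dx^2\\ \dx^2&0\end{pmatrix}.
\]

In suitable dependent variables $u^1,\dots,u^n$, a homogeneous second-order
Hamiltonian operator with non-degenerate leading coefficient is
\begin{equation}\label{R}
R=\dx\circ f^{ij}\circ\dx ,
\end{equation}
and it is encoded by a three-form $T$ on a space $V$ of dimension $n+1$
\cite{Doyle,Pot,VV}. By a first-order operator \emph{of Ferapontov type}
\cite{Fer} we mean a skew-adjoint operator
\begin{equation}\label{P}
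P=g^{ij}\dx+\Gamma^{ij}_ku^k_x+c^{\alpha\beta}Y^i_\alpha\dx^{-1}Y^j_\beta,
\qquad Y^i_\alpha=w^i_{\alpha k}(u)u^k_x,
\end{equation}
with $(c^{\alpha\beta})$ constant and symmetric. We allow $\det(g^{ij})=0$.

Lorenzoni and Vitolo \cite{LV} found the conditions for $[P,R]=0$ when $R$ has
constant coefficients and the tail of $P$ has the localizable shape
$Y\dx^{-1}u_x+u_x\dx^{-1}Y$. The local case had been related to Novikov algebras
in \cite{SS}. It is shown in \cite{LV} that $g$ with lowered indices is a Monge
metric, and that for $n=2$ trios are pairs of conics. For $n=4$ a computer
calculation gave $288$ subcases for $P$, and trios were computed for one choice
of $P$.

The closest earlier work is \cite{LOV2}, by Lorenzoni, Opanasenko and Vitolo,
which follows their study \cite{LOV1} of third-order operators. There $R$ is any
operator \eqref{R}, and $P$ is assumed Hamiltonian with $\det(g^{ij})\ne0$.
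Theorem~A of \cite{LOV2} expresses $P$ through Hamiltonian fluxes of $R$, shows
that it again defines a Monge metric, and reduces compatibility to a finite system
of polynomial equations. To find the pairs one still has to solve that system
together with the nonlinear equations $[P,P]=0$.

Our aim is to describe all the solutions. Let $\KK=\mathbb R$ or $\mathbb C$. A
\emph{quadratic Lie algebra} is a finite-dimensional Lie algebra $\g$ over $\KK$
with a non-degenerate invariant symmetric form $(\cdot,\cdot)$. We write $\z$ for
its centre and $\g_v$ for the centralizer of $v$.

\begin{definition}
Let $\g$ be non-abelian and put $n=\max_a\rk\ad_a$. A subspace $V\subset\g$ of
dimension $n+1$ is \emph{transversal} if the form $([v,\cdot],\cdot)$ has rank $n$
on $V$ for some $v\in V$. The pair $(\g,V)$ is \emph{minimal} if
$\z\subset[\g,\g]$ and $V+[\g,\g]=\g$.
\end{definition}

Transversals always exist: add to an element $v$ of maximal rank a complement of
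$\g_v$. Choose a basis $e_0,\dots,e_n$ of $V$, and put
$U=\langle e_1,\dots,e_n\rangle$ and $v=e_0+u^ie_i$. For generic $u$ we have
$\g=U\oplus\g_v$. Let $X_a(u)$ be the $U$-component of $a\in\g$.

\begin{PairTh}
Let $(a_\alpha)$ be a basis of $\g$ and $(c^{\alpha\beta})$ the inverse of its Gram
matrix. Then
\[
R=\dx f^{ij}\dx,\quad f_{ij}=([v,e_j],e_i),\qquad
P=c^{\alpha\beta}\,\dx X^i_{a_\alpha}\dx^{-1}X^j_{a_\beta}\dx
\]
are compatible Hamiltonian operators. Conversely, every compatible pair of
Hamiltonian operators \eqref{R}, \eqref{P} is of this form for a minimal pair
$(\g,V)$, which is unique up to isomorphism and moving $V$ along the centre. One
has $\det(g^{ij})\not\equiv0$ if and only if $\g$ has an abelian Cartan subalgebra.
\end{PairTh}

This is proved as Theorem~\ref{th:pairs} and Proposition~\ref{pr:nondeg}. When the
metric is non-degenerate, a constant $R$, as in \cite{LV}, can occur only if $\g$
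forms a symmetric pair with its Cartan subalgebra. Each complex simple Lie algebra
of rank at least $2$ gives a pair of \emph{local} operators outside this class
(Corollary~\ref{cor:simple}).

\begin{TrioTh}
For every $n$, the trios $(P,Q,R)$ are exactly those defined by the pencils of Lie
data of Definition~\ref{def:pencil}. For $n=4$, all Hamiltonian operators \eqref{P}
compatible with $R$ are given by the single formula \eqref{g4}, and the trios form
two explicit families.
\end{TrioTh}

This is proved as Theorems~\ref{th:trios} and~\ref{th:four}. For $n\ge6$ our results
are a reduction to Lie theory, and we do not give a list of normal forms. For $n=4$
we do not reduce the parameters by the stabilizer of $R$. Quadratic Lie algebras
also occur in the different problem of operators of order $1+0$, see \cite{GOSV}.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:comp} gives the
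conditions of compatibility in the form that we need; it overlaps with \cite{LOV2},
but the proofs are independent and need no non-degeneracy of $g$. The main results,
on pairs and on trios, are in Sections~\ref{sec:pairs} and~\ref{sec:trios}.

\section{Hamiltonian operators, three-forms and fluxes}\label{sec:prel}

Fields are smooth maps $u\colon\mathbb R\to M$, where $M$ is a convex open subset of
$U=\KK^n$. Coefficients are smooth on $M$, and holomorphic if $\KK=\mathbb C$. Test
covectors $p,q,r$ belong to $C_c^\infty(\mathbb R,U^*)$, we write
$\langle p,\xi\rangle=\int p\cdot\xi\,dx$, and $\dx^{-1}$ is convolution with
$\frac12\operatorname{sgn}$. The Schouten bracket of skew-adjoint operators is
\begin{equation}\label{schouten}
[P,R](p,q,r)=\cyc\bigl(D_{Rr}\langle p,Pq\rangle+D_{Pr}\langle p,Rq\rangle\bigr),
\end{equation}
where $D_\xi$ is the derivative with respect to $u$ in the direction $\xi$, the test
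covectors being fixed. An operator $P$ is Hamiltonian if $[P,P]=0$.

Put $V=\KK e_0\oplus U$ and $v=e_0+u$. By \cite{Doyle,Pot,VV}, the operator
\eqref{R} is Hamiltonian if and only if the inverse of $(f^{ij})$ is
$f_{ij}=T(v,e_j,e_i)$ for a constant $T\in\wedge^3V^*$. Projective reciprocal
transformations act on $T$ by linear changes of basis in $V$ \cite{VV}. We fix $T$,
with $f$ invertible on $M$. Thus
\[
Rp=\dx\psi_p,\qquad\text{where }\psi_p\in U,\quad
T(v,\psi_p,y)=p_x\cdot y\quad(y\in U).
\]
Differentiating the last relation with respect to $u$ gives
\begin{equation}\label{DR}
D_\xi\langle p,Rq\rangle=\int T(\xi,\psi_p,\psi_q)\,dx .
\end{equation}
Any three $U$-valued functions compactly supported in an interval $I$ are the
restrictions to $I$ of some $\psi_p,\psi_q,\psi_r$ whose supports are pairwise
disjoint outside $I$. Indeed, it suffices to integrate and then bring $p,q,r$ back
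to zero on three separate intervals.

To $A\in\wedge^2V^*$ we attach the \emph{flux} $X_A\colon M\to U$ defined by
\begin{equation}\label{flux}
T(v,y,X_A)=A(v,y)\qquad(y\in U).
\end{equation}
These are the Hamiltonian fluxes of \cite{VV}. The linear map $A\mapsto X_A$ is
injective. The Jacobian matrix $w_A=\partial X_A/\partial u$ satisfies
\begin{equation}\label{w}
T(v,y,w_Az)=A(z,y)-T(X_A,z,y)\qquad(y,z\in U).
\end{equation}
The right-hand side is skew in $y,z$, so $w_A$ is self-adjoint for
$T(v,\cdot,\cdot)$. We identify $a\in V$ with $T(a,\cdot,\cdot)$, so that
$V\subset\wedge^2V^*$. Then $X_a=a-a^0v$ and $w_a=-a^0\Id$, where $a^0$ is the
$e_0$-coordinate of $a$.

Let $K=c^{\alpha\beta}A_\alpha\otimes A_\beta\in S^2(\wedge^2V^*)$. We regard $K$ as
a four-linear form on $V$, and denote by $\im K$ the span of the two-forms
$K(a,b,\cdot,\cdot)$. With $X_\alpha=X_{A_\alpha}$ and $w_\alpha=w_{A_\alpha}$, put
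\begin{equation}\label{PK}
P_K=c^{\alpha\beta}\dx X^i_\alpha\dx^{-1}X^j_\beta\dx
=g^{ij}\dx+\Gamma^{ij}_ku^k_x
-c^{\alpha\beta}X^i_{\alpha,x}\dx^{-1}X^j_{\beta,x},
\end{equation}
where $g^{ij}=c^{\alpha\beta}X^i_\alpha X^j_\beta$ and
$\Gamma^{ij}_k=c^{\alpha\beta}w^i_{\alpha k}X^j_\beta$. This operator is of
Ferapontov type and depends linearly on $K$. It is the structure formula of
\cite{LOV2}, written so that all fluxes play the same role. By \eqref{flux},
\begin{equation}\label{monge}
\bar g(y,z):=g\bigl(T(v,y,\cdot),T(v,z,\cdot)\bigr)=K(v,y,v,z).
\end{equation}
The expression
\[
\B(K)(a,b,c,d)=K(a,b,c,d)+K(b,c,a,d)+K(c,a,b,d)
\]
is a four-form, equal to a fixed non-zero multiple of
$c^{\alpha\beta}A_\alpha\wedge A_\beta$. The tensors with $\B(K)=0$ are the algebraic
curvature tensors, and such a tensor is determined by its values $K(v,y,v,y)$. Hence
they correspond bijectively, by \eqref{monge}, to Monge metrics, that is, to the
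equations of quadratic line complexes in $\mathbb P(V)$ \cite{FPV}.

\section{Conditions of compatibility}\label{sec:comp}

Put $\zeta^\alpha_p=c^{\alpha\beta}\dx^{-1}(X_\beta\cdot p_x)$. Then
$P_Kp=\dx(X_\alpha\zeta^\alpha_p)$ and
\begin{equation}\label{DP}
D_\xi\langle p,P_Kq\rangle=\int\bigl((q_x\cdot w_\alpha\xi)\,\zeta^\alpha_p
-(p_x\cdot w_\alpha\xi)\,\zeta^\alpha_q\bigr)dx .
\end{equation}

\begin{lemma}\label{lem:PKR}
$[P_K,R](p,q,r)=-\int\B(K)(\psi_p,\psi_q,\psi_r,v)\,dx$.
\end{lemma}
\begin{proof}
Let $t=T(\cdot,\psi_p,\psi_q)\in U^*$. By \eqref{DR} and \eqref{DP}, the coefficient
of $\zeta^\alpha_r$ in the integrand of \eqref{schouten} is
\[
p_x\cdot w_\alpha Rq-q_x\cdot w_\alpha Rp-X_\alpha\cdot t_x .
\]
By \eqref{w} this equals $-\dx\bigl(A_\alpha(\psi_p,\psi_q)\bigr)$. Since
$X_\beta\cdot r_x=A_\beta(v,\psi_r)$, integration by parts gives
$\int K(\psi_p,\psi_q,v,\psi_r)\,dx$. Now take the cyclic sum.
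\end{proof}

For $Y^i=w^i_k(u)u^k_x$ define
\[
S_Y(p,q)=\int\bigl(q\cdot D_{Rp}Y-p\cdot D_{Rq}Y+T(Y,\psi_p,\psi_q)\bigr)dx .
\]
The vanishing of $S_Y$ means that the flow $u_t=Y$ preserves $R$. The next lemma is
essentially known \cite{VV,LOV2}.

\begin{lemma}\label{lem:sym}
If $S_Y=0$, then $Y=\dx X_A$ for some $A\in\wedge^2V^*$.
\end{lemma}
\begin{proof}
If $p$ is constant near the support of $q$, then
\[
S_Y(p,q)=-\int p_i(w^i_{j,k}-w^i_{k,j})u^j_x(Rq)^k\,dx .
\]
So $R$ annihilates the covector $p_i(w^i_{j,k}-w^i_{k,j})u^j_x$, and the coefficient
of $u_{xxx}$ shows that $w=\partial X/\partial u$ for some $X(u)$.

Put $F(z,y)=T(v,y,wz)$. For $y=\psi_p$ and $z=\psi_q$, integration by parts gives
\[
S_Y(p,q)=\int\bigl(F(y,z_x)+F(z_x,y)+F_x(y,z)+T(X_x,y,z)\bigr)dx .
\]
As $y$ and $z$ are arbitrary, $F$ is skew and $A_0=F+T(X,\cdot,\cdot)$ is a constant
two-form on $U$. For constant $y,z\in U$, the derivative of $T(v,y,X)$ along $z$ is
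$A_0(z,y)$. Hence $T(v,y,X)=A_0(u,y)+\ell(y)$ with $\ell\in U^*$ constant, which is
\eqref{flux}.
\end{proof}

\begin{theorem}\label{th:comp}
The map $K\mapsto P_K$ is a linear isomorphism from the space of tensors with
$\B(K)=0$ onto the space of operators $P$ of Ferapontov type, Hamiltonian or not,
with $[P,R]=0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:PKR}, $[P_K,R]=0$ if and only if the contraction of $\B(K)$ with
every $v\in e_0+M$ vanishes, that is, $\B(K)=0$. Injectivity follows from
\eqref{monge}. It remains to show that $[P,R]=0$ forces $P=P_K$ for some $K$.

Write $P$ as in \eqref{P}, with the $Y_\alpha$ linearly independent over constants
and $(c^{\alpha\beta})$ invertible. Let $p,q$ be supported in an interval $I$, and
$r$ to the left of $I$. On $I$ we have $Pr=Y:=k^\alpha Y_\alpha$, with the constants
$k^\alpha=\frac12c^{\alpha\beta}\langle r,Y_\beta\rangle$. Formulas \eqref{schouten}
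and \eqref{DR} then reduce to $[P,R](p,q,r)=S_Y(p,q)$. As $u$ and $r$ vary outside
$I$, the vectors $(k^\alpha)$ span the whole space. By Lemma~\ref{lem:sym},
$Y_\alpha=\dx X_{A_\alpha}$.

Put $K'=c^{\alpha\beta}A_\alpha\otimes A_\beta$. The operator $P'=P+P_{K'}$ is local,
and $[P',R]=[P_{K'},R]$. Keep $p,q$ supported in $I$, and let $r$ be constant near
$I$. Then $[P_{K'},R](p,q,r)=0$ by Lemma~\ref{lem:PKR}, while
$[P',R](p,q,r)=S_Y(p,q)$ with $Y^i=\Gamma'^{ij}_ku^k_xr_j$. So
$\Gamma'^{ij}_k=\partial_kX^i_{L^j}$ for some two-forms $L^j$.

For $K''=L^j\otimes e_j+e_j\otimes L^j$, the operator $P_{K''}$ is local and has
these same coefficients $\Gamma'^{ij}_k$. Hence $P'-P_{K''}=h^{ij}\dx$.
Skew-adjointness makes $h$ constant and symmetric, and then
$h^{ij}\dx=P_{h^{ij}e_i\otimes e_j}$.
\end{proof}

That the Hamiltonian property forces the fluxes to commute was found, for
third-order operators, in \cite{LOV1}. Here we have an exact criterion.

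\begin{proposition}\label{pr:ham}
$P_K$ is Hamiltonian if and only if, for all $A,A'\in\im K$,
\begin{equation}\label{H}
[w_A,w_{A'}]=0,\qquad w_Ag=gw_A^{\top}.
\end{equation}
\end{proposition}
\begin{proof}
Let $(A_\alpha)$ be a basis of $\im K$, so that $(c^{\alpha\beta})$ is invertible.
Substituting $P_Kr=w_\beta u_x\zeta^\beta_r+gr_x$ in \eqref{DP}, we find that
$\frac12[P_K,P_K](p,q,r)$ equals
\[
\cyc\int\bigl(p_x\cdot(w_\alpha g-gw_\alpha^\top)q_x\;\zeta^\alpha_r
-p_x\cdot[w_\alpha,w_\beta]u_x\;\zeta^\alpha_q\zeta^\beta_r\bigr)dx .
\]
So \eqref{H} is sufficient.

Conversely, fix $u$ on an interval $I$. Extend it so that it takes a constant value
$u_1$ on two intervals $J_\pm$, one on each side of $I$. Let $r_x$ be supported in
$J_-\cup J_+$, with $r=r_1$ constant in between. On $I$ we get the constants
$\zeta_r^\alpha=c^{\alpha\beta}X_\beta(u_1)\cdot r_1$. These vectors span the whole
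space as $u_1$ and $r_1$ vary, because the $X_\beta$ are linearly independent.

Choose $q$ in the same way, using two further intervals, and let $p$ be supported in
$I$. The supports of $p_x,q_x,r_x$ are disjoint, and $u_x=0$ on the last two. Only
one term survives, and it gives $\int p_x\cdot[w_\alpha,w_\beta]u_x\,dx=0$ for all
$p$ and $u$. Thus $[w_\alpha,w_\beta]=0$. Now keep $r$ and let both $p$ and $q$ be
supported in $I$. We get $\int p_x\cdot(w_\alpha g-gw_\alpha^\top)q_x\,dx=0$, which
gives the second condition.
\end{proof}

\section{Classification of compatible pairs}\label{sec:pairs}

\subsection{Lie data}
It is convenient to allow the inverse scalar product of a Lie algebra to degenerate.
Given a finite-dimensional space $E$, a three-form $\tau\in\wedge^3E^*$ and
$C\in S^2E$, put
\[
K_E(a,b,c,d)=C\bigl(\tau(a,b,\cdot),\tau(c,d,\cdot)\bigr),\qquad\Phi=\B(K_E).
\]

\begin{definition}
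The triple $(E,\tau,C)$ is a \emph{Lie datum} if $\Phi=0$. An inclusion $V\subset E$
is \emph{transversal} if $\tau|_V=T$ and $\rk\tau(a,\cdot,\cdot)\le n$ for all
$a\in E$.
\end{definition}

A quadratic Lie algebra is the same as a Lie datum with $C$ non-degenerate. In that
case $C$ is the inverse scalar product, $\tau(a,b,c)=([a,b],c)$,
$K_E(a,b,c,d)=([a,b],[c,d])$, and $\Phi=0$ is the Jacobi identity. The two notions
of transversality agree.

For a transversal $V\subset E$, define $\pi\colon E\to\wedge^2V^*$ by
$\pi(a)=\tau(a,\cdot,\cdot)|_V$. We write $X_a=X_{\pi(a)}$ and $w_a=w_{\pi(a)}$, and
we note that $K_E|_V=(\pi\otimes\pi)C$.

\begin{lemma}\label{lem:key}
Let $V\subset E$ be transversal. For $u\in M$ let $H=\ker\tau(v,\cdot,\cdot)$.
\begin{enumerate}
\item $E=U\oplus H$, $\tau(H,H,E)=0$, and $X_a$ is the $U$-component of $a$.
\item The matrices $w_a$, $a\in E$, commute.
\item Let $C\in S^2E$ and $K=K_E|_V$. Then $\Phi=0$ if and only if $\B(K)=0$ and
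$w_ag=gw_a^\top$ on $M$ for all $a\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The form $\tau(v,\cdot,\cdot)$ has rank at most $n$ and is non-degenerate on $U$,
so $E=U\oplus H$. By \eqref{flux}, $\hat a:=a-X_a$ lies in $H$. For the remaining
claim we use the argument of Duflo and Vergne \cite{DV}. Let $h,h'\in H$ be
independent and let $a\in E$. The Pfaffian of $\tau(v+ta,\cdot,\cdot)$ on
$U\oplus\langle h,h'\rangle$ is
$\pm t\operatorname{Pf}(f)\,\tau(a,h,h')+O(t^2)$, and it vanishes by the rank
condition. So $\tau(a,h,h')=0$.

(2) Formula \eqref{w} now reads
\begin{equation}\label{w2}
\tau(v,y,w_az)=\tau(\hat a,z,y)\qquad(y,z\in U).
\end{equation}
Differentiate the identity $\tau(\hat a,\hat b,y)=0$ with respect to $u$ along $z$.
This gives $\tau(\hat a,w_bz,y)=\tau(\hat b,w_az,y)$. By \eqref{w2}, it follows that
$T(v,y,[w_a,w_b]z)=0$.

(3) Fix $u$, and let $h\in H$ and $y,z\in U$. By (1) and \eqref{w2}, we have
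$\tau(h,y,\cdot)=-\tau(v,w_hy,\cdot)$ on all of $E$. Also $v\in H$, so
$\tau(v,h,\cdot)=0$. Therefore
\[
\Phi(v,h,y,z)=K_E(h,y,v,z)+K_E(y,v,h,z)=\bar g(y,w_hz)-\bar g(w_hy,z).
\]
Since $w_h$ is self-adjoint for $T(v,\cdot,\cdot)$, this vanishes for all $y,z$
exactly when $w_hg=gw_h^\top$. At the given point every $w_a$ equals $w_h$ for
$h=\hat a(u)$. As $\Phi|_V=\B(K)$, the conditions in (3) are necessary.

Assume now that they hold. Then $\Phi(v,U,U,U)=0$ and $\Phi(v,H,U,U)=0$. Moreover
$\Phi(H,H,H,E)=0$ by (1). Hence the contraction of $\Phi$ with $v$ vanishes. This is
true for every $u\in M$, so the contraction with every vector of $V$ vanishes. Since
$E=V+H$ and $\Phi|_H=0$, we conclude that $\Phi=0$.
\end{proof}

The converse of part (2) also holds. For a single flux, a three-form on a space of
dimension $n+2$ was introduced in \cite{GGV}. The point of the next lemma is that
commutativity allows one to add any number of fluxes.

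\begin{lemma}\label{lem:tau}
Let $V\subset E\subset\wedge^2V^*$, and suppose that the matrices $w_A$, $A\in E$,
commute at each point of $M$. Then, with $X_i=X_{A_i}(u)$,
\begin{equation}\label{tau}
\tau(A_1,A_2,A_3)=\cyc A_1(X_2,X_3)-2T(X_1,X_2,X_3)
\end{equation}
is a three-form on $E$ independent of $u$. The inclusion $V\subset E$ is
transversal, and $\pi$ is the identity.
\end{lemma}
\begin{proof}
By \eqref{w}, the terms containing $w_2z$ in the derivative of \eqref{tau} along $z$
add up to
\[
T(v,X_3,w_1w_2z)-T(v,X_1,w_3w_2z).
\]
So the whole derivative is $\cyc T(v,X_3,[w_1,w_2]z)=0$.

For $y,z\in U$ we have $X_y=y$ and $X_z=z$, while the flux of the vector $v$ vanishes
at the point $u$. Substitution gives $\tau(A,y,z)=A(y,z)$ and $\tau(A,v,y)=A(v,y)$.
Thus $\pi$ is the identity and $\tau|_V=T$.

Fix $v_0\in e_0+M$. Since $\dim V$ is odd, every $A\in E$ close to
$T(v_0,\cdot,\cdot)$ has a one-dimensional kernel, spanned by some $v=e_0+u$ close to
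$v_0$. At this point $X_A=0$. Evaluating \eqref{tau} there, we get
$\tau(A,A_2,A_3)=A(X_2,X_3)$, a form of rank at most $n$. The rank condition thus
holds on an open subset of $E$, and hence on all of $E$.
\end{proof}

\begin{theorem}\label{th:pairs}
For an operator $P$ of Ferapontov type the following are equivalent:
\begin{enumerate}
\item $[P,P]=[P,R]=0$;
\item $P=P_K$ with $K=K_E|_V$, for a Lie datum $(E,\tau,C)$ in which $V$ is
transversal;
\item $P=P_K$, where
\[
T(a,b,c)=([a,b],c),\qquad K(a,b,c,d)=([a,b],[c,d])
\]
for a quadratic Lie algebra $\g$ in which $V$ is transversal.
\end{enumerate}
In \textup{(3)} one can take $(\g,V)$ minimal. It is then unique up to an isomorphism
of quadratic Lie algebras that is the identity on $V$ modulo the centre.
\end{theorem}
\begin{proof}
(3) is a special case of (2). If (2) holds, then $\im K\subset\pi(E)$, and
Lemma~\ref{lem:key} gives $\B(K)=0$ and \eqref{H}. So (1) follows from
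Theorem~\ref{th:comp} and Proposition~\ref{pr:ham}.

Assume (1). Then $P=P_K$ with $\B(K)=0$, and \eqref{H} holds. Put
\begin{equation}\label{E}
E=V+\im K\subset\wedge^2V^*,\qquad C=K\in S^2E .
\end{equation}
The matrices $w_a$ with $a\in V$ are scalar, so \eqref{H} holds on all of $E$.
Lemma~\ref{lem:tau} provides $\tau$, and Lemma~\ref{lem:key}(3) gives $\Phi=0$. This
proves (2).

To obtain (3), write $E^*=F\oplus N$, where $N$ is the radical of $C$. Let $\g$ be
the orthogonal sum of $(F,C)$ and the hyperbolic space $N\oplus N^*$. Define
$\rho\colon\g\to E$ by $\xi(\rho a)=(\xi,a)$ for $\xi\in E^*\subset\g$. The map
$\rho$ is onto, its kernel is $N$, and $\rho(E^*)=\im K$. Put
\[
[a,b]=\tau(\rho a,\rho b,\cdot)\in E^*\subset\g .
\]
Then $([a,b],c)$ and $([a,b],[c,d])$ are the pull-backs of $\tau$ and $K_E$. So the
scalar product is invariant, and $\Phi=0$ is the Jacobi identity. Any linear lift of
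$V$ to $\g$ is transversal and gives back $T$ and $K$. The form $\tau$ has no kernel
on $E$, because $\pi$ is injective. Hence $\z=N$ and $[\g,\g]=\z^\perp=E^*$. By
\eqref{E}, the pair $(\g,V)$ is minimal.

Let $(\g',V)$ be another minimal pair with the same $T$ and $K$, with centre $\z'$,
three-form $\tau'$ and map $\pi'\colon\g'\to\wedge^2V^*$. If $\pi'(a)=0$, then $a\in H$
and $\tau'(a,U,U)=0$, so $a$ is central by Lemma~\ref{lem:key}(1). Thus
$[V,V]^\perp=\ker\pi'=\z'$, and so $[V,V]=[\g',\g']$. Since
$\pi'([a,b])=K(a,b,\cdot,\cdot)$ for $a,b\in V$, minimality gives $\pi'(\g')=E$.
Expanding $\tau'$ along $\g'=U\oplus H$ shows that it is the pull-back of \eqref{tau}.

The adjoint of $\pi'$ embeds $(E^*,C)$ isometrically in $\g'$, with image
$[\g',\g']\supset\z'$. Hence $N$ is identified with $\z'$, which is Lagrangian in
$F^\perp\subset\g'$. So the identity of $E^*$ extends to an isometry $\g\to\g'$. This
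isometry intertwines $\rho$ and $\pi'$. It therefore preserves the three-forms, hence
the brackets, and it is the identity on $V$ modulo the centre.
\end{proof}

Condition (3) does not involve $M$ or the splitting $V=\KK e_0\oplus U$. The formula
for $P$ in the Introduction is \eqref{PK} for $K=(\pi\otimes\pi)C$, in view of
Lemma~\ref{lem:key}(1).

\subsection{Non-degeneracy, locality and examples}
We use the following facts from \cite[Ch.~VII]{Bou}. The generalized kernel of $\ad_a$
is self-normalizing, and it is a Cartan subalgebra for $a$ in a dense open set. Every
Cartan subalgebra is such a generalized kernel. Over $\mathbb C$ all Cartan
subalgebras are conjugate.

\begin{proposition}\label{pr:nondeg}
Let $(P,R)$ be defined by $(\g,V)$, not necessarily minimal.
\begin{enumerate}
\item $\det(g^{ij})\not\equiv0$ if and only if $\g$ has an abelian Cartan subalgebra.
\item $P$ is local if and only if $(U+\z)^\perp$ is isotropic.
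\end{enumerate}
\end{proposition}
\begin{proof}
(1) The tensor $g^{ij}$ is the image of the inverse scalar product under the
projection $\g\to U$ along $\g_v$. In other words, it is the scalar product restricted
to $U^*\cong\g_v^\perp=[v,\g]$. It is non-degenerate exactly when
$\g=\g_v\oplus[v,\g]$. In that case $\g_v$ is the generalized kernel of $\ad_v$. It is
abelian by Lemma~\ref{lem:key}(1), so it is a Cartan subalgebra.

Conversely, suppose that the Cartan subalgebras are abelian. Take a generic $a\in\g$
close to a point of $e_0+M$. Then $\rk\ad_a=n$ and $\g=\g_a\oplus[a,\g]$. As in
Lemma~\ref{lem:tau}, $\pi(a)$ has a kernel vector $v\in e_0+M$. So $X_a(u)=0$, that
is, $a\in\g_v$. Since $\g_v$ is abelian, $\g_v\subset\g_a$, and the dimensions are
equal. Thus $\g_v=\g_a$ is a non-degenerate subspace.

(2) The map $a\mapsto\dx X_a$ has kernel $U+\ker\pi=U+\z$. So the tail in \eqref{PK}
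vanishes exactly when the inverse scalar product has zero image in
$S^2(\g/(U+\z))$.
\end{proof}

Call $R$ \emph{projectively constant} if $T$ vanishes on a hyperplane of $V$. Taking
that hyperplane as $U$ makes $f$ constant, so this is the class studied in \cite{LV}.

\begin{corollary}\label{cor:simple}
Let $\g$ be non-abelian, with abelian Cartan subalgebras. It has a transversal for
which $R$ is projectively constant if and only if
$[\h^\perp,\h^\perp]\subset\h$ for some Cartan subalgebra $\h$.

Every complex simple Lie algebra gives a compatible pair in which $P$ is local with
non-degenerate metric and $n$ is the number of roots. If the rank is at least $2$,
then $R$ is not projectively constant.
\end{corollary}
\begin{proof}
Suppose that $T|_U=0$. Choose $v$ such that $\h=\g_v$ is a Cartan subalgebra and
$\g=\h\oplus\m$, where $\m=\h^\perp$. Then $U$ is the graph of a linear map
$\sigma\colon\m\to\h$, and
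\begin{equation}\label{graph}
\tau(a,b,c)+\cyc\tau(\sigma a,b,c)=0\qquad(a,b,c\in\m).
\end{equation}
Complexify, and take $a,b,c$ in generalized eigenspaces of $\ad_v$, with eigenvalues
$\mu_1,\mu_2,\mu_3\ne0$. If $\mu_1+\mu_2+\mu_3\ne0$, then $\tau(a,b,c)=0$ by
invariance. Otherwise no two of the $\mu_i$ are opposite, so the cyclic sum in
\eqref{graph} vanishes, and again $\tau(a,b,c)=0$. Hence $[\m,\m]\subset\h$. For the
converse take $V=\KK v\oplus\m$, with $v\in\h$ such that $\g_v=\h$.

Let $\g$ be complex simple. As $\dim\m\ge\dim\h$, there is a linear map
$\theta\colon\h\to\m$ with $(\theta h,\theta h)=-(h,h)$. Its graph is isotropic. The
orthogonal complement $U$ of the graph is a complement of $\h$. Take $e_0\in\h$
regular and $V=\mathbb Ce_0\oplus U$, and apply Proposition~\ref{pr:nondeg}. In rank
at least $2$ some sum of two roots is a root, so $[\m,\m]\not\subset\h$.
\end{proof}

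\section{Classification of bi-Hamiltonian trios}\label{sec:trios}

\subsection{Arbitrary $n$: classification}
By Theorem~\ref{th:comp}, a trio is a pair of algebraic curvature tensors $K,K'$ such
that $P_{K+\lambda K'}$ is Hamiltonian for all $\lambda$. The space \eqref{E} may move
with $\lambda$, but it can do so only linearly. We write
$a\odot b=a\otimes b+b\otimes a$.

\begin{definition}\label{def:pencil}
A \emph{pencil of Lie data} is a space $E=E_0\oplus E_1$ with $V\subset E_0$, together
with a family of Lie data $(E,\tau_\lambda,C+\lambda C')$, $\lambda\in\KK$, in each of
which $V$ is transversal, such that
\begin{itemize}
\item $\tau_\lambda$ is polynomial in $\lambda$, of degree at most $i+j+k$ on
$E_i\times E_j\times E_k$;
\item $C\in E_0\odot E$ and $C'\in S^2E_0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th:trios}
For a pencil of Lie data, the tensor $K_E|_V$ has the form $K+\lambda K'$, and
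$(P_K,P_{K'},R)$ is a trio. Every trio formed by $R$ and two operators of Ferapontov
type arises in this way.
\end{theorem}
\begin{proof}
The map $\pi_\lambda$ is constant on $E_0$ and has degree at most one on $E_1$. So
$(\pi_\lambda\otimes\pi_\lambda)(C+\lambda C')$ has degree at most one, and
Theorem~\ref{th:pairs} gives the first claim.

Conversely, let $K_\lambda=K+\lambda K'$ define a trio. Outside a finite set of
values of $\lambda$, the spaces $V+\im K_\lambda$ have constant dimension. They extend
to an algebraic subbundle $\mathcal E$ of the trivial bundle $\wedge^2V^*\otimes\OO$
on $\mathbb P^1$. By the Birkhoff--Grothendieck theorem, which holds over any field
\cite{HM}, $\mathcal E$ is a direct sum of line bundles $\OO(-d_i)$.

We have $d_i\ge0$, because $\mathcal E$ lies in a trivial bundle. The generic fibre is
spanned by the images of $V\otimes\OO$ and of
$K_\lambda\colon\wedge^2V\otimes\OO(-1)\to\mathcal E$. These two bundles have no
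non-zero maps to $\OO(-d)$ for $d\ge2$. Therefore
\[
\mathcal E=E_0\otimes\OO\ \oplus\ E_1\otimes\OO(-1),\qquad V\subset E_0 .
\]
Over the affine line this gives injections
$j_\lambda\colon E_0\oplus E_1\to\wedge^2V^*$, constant on $E_0$ and of degree at most
one on $E_1$. The pencil $K_\lambda$ is a section of
\[
S^2\mathcal E\otimes\OO(1)=S^2E_0\otimes\OO(1)\ \oplus\ (E_0\otimes E_1)\otimes\OO\
\oplus\ S^2E_1\otimes\OO(-1).
\]
So $K_\lambda=(j_\lambda\otimes j_\lambda)(C+\lambda C')$, with $C,C'$ as in
Definition~\ref{def:pencil}.

At a fixed point $u$, formula \eqref{tau} defines a three-form on the whole of
$\wedge^2V^*$. Let $\tau_\lambda$ be its pull-back by $j_\lambda$; it satisfies the
degree bounds. For generic $\lambda$ we recover the Lie datum \eqref{E}. The equations
$\Phi=0$, $\tau_\lambda|_V=T$ and $K_E|_V=K_\lambda$, and the rank condition, are
closed conditions. So they hold for all $\lambda$.
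\end{proof}

\subsection{Arbitrary $n$: examples}
The equation $\Phi=0$ is linear in $C$. So for a fixed $\tau$ its solutions give a
vector space of mutually compatible operators. This is the case $E_1=0$.

For instance, let $E=V_1\oplus\dots\oplus V_m$ with $\dim V_i=3$, and let $\tau$ be the
sum of volume forms on the $V_i$. A generic subspace $V$ of dimension $2m+1$ is
transversal. Every $C=C_1+\dots+C_m$ with $C_i\in S^2V_i$ gives a Lie datum, as there
are no four-forms on $V_i$. Thus any two $m$-tuples of conics define a trio with
$n=2m$. For $m=1$ this is the correspondence with pairs of conics found in \cite{LV}.

For $m\ge3$ and generic $V$, the operator $R$ of these trios is not projectively
constant. Indeed, take all $C_i$ non-degenerate and suppose that $T|_U=0$. Apply
\eqref{graph} with $a\in\m\cap V_i$ and $b,c\in\m\cap V_j$, $j\neq i$. It shows that
$\sigma a\in V_i$, so $U$ is a sum of planes $U_i\subset V_i$. The subspaces $V$
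containing such a sum depend on $3m-1$ parameters. This is less than the dimension
$(2m+1)(m-1)$ of the Grassmannian.

\subsection{Case $n=4$: classification}
A three-form on a space of dimension $5$ is dual to a bivector, which has rank $4$
when $f$ is invertible. Hence $T=e^0\wedge\eta$ in a suitable basis, with $\eta$ a
symplectic form on $U$ (compare \cite{VV}). By the remark after
Theorem~\ref{th:pairs} we may work in this basis, in which $R$ is constant.

Let $S$ be the five-dimensional space of traceless $\eta$-self-adjoint endomorphisms
of $U$. We use the standard description of $\mathfrak{sp}_4\cong\mathfrak{so}_5$. One
has $s^2=\nu(s)\Id$ for a non-degenerate quadratic form $\nu$ on $S$, and the
commutator is an isomorphism $\wedge^2S\to\mathfrak{sp}(U)$. In particular, two
elements of $S$ commute only if they are proportional. For $g_0\in S^2U$ put
$\delta(s,g_0)=sg_0-g_0s^\top$. Recall that, by Theorem~\ref{th:comp}, an operator
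compatible with $R$ is determined by its metric.

\begin{theorem}\label{th:four}
Let $n=4$ and $T=e^0\wedge\eta$.
\begin{enumerate}
\item The Hamiltonian operators of Ferapontov type compatible with $R$ are exactly
the operators $P_K$ with metric
\begin{equation}\label{g4}
g=g_0+y\odot su+sy\odot u+\beta\,u\odot su
+\kappa\bigl(su\otimes su+\nu(s)\,u\otimes u\bigr),
\end{equation}
where $s\in S$, $y\in U$, $\beta,\kappa\in\KK$, $g_0\in S^2U$ and $\delta(s,g_0)=0$.
\item Two such operators form a trio with $R$ if and only if their parameters can be
chosen so that one of the following holds:
\begin{enumerate}
\item $s=s'$;
\item $y=y'$, $\beta=\beta'$, $\kappa=\kappa'=0$ and
$\delta(s,g_0')+\delta(s',g_0)=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{flux}, the fluxes are the affine maps $u\mapsto y+tu+su$ with $y\in U$,
$t\in\KK$ and $s\in S$. Thus $\wedge^2V^*=U\oplus\KK\oplus S$, and $V=U\oplus\KK$. Let
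$A_y$, $A_1$, $A_s$ be the two-forms with fluxes $y$, $u$, $su$. Then
\begin{gather*}
A_y\wedge A_z=0,\qquad A_1\wedge A_s=0,\\
A_y\wedge A_s=-A_{sy}\wedge A_1,\qquad A_s\wedge A_s=-\nu(s)A_1\wedge A_1 .
\end{gather*}
These identities are immediate for $\eta=e^1\wedge e^2+e^3\wedge e^4$ and
$s=\operatorname{diag}(1,1,-1,-1)$. They hold in general, since over $\mathbb C$ a
generic $s$ is conjugate under the symplectic group to a multiple of this one.

(1) The first condition in \eqref{H} says that $\im K\subset V\oplus\KK s$ for some
$s\in S$. If $\im K\subset V$, we take $s=0$. Then
\[
g=g_0+y\odot su+z\odot u+\beta\,u\odot su+\kappa\,su\otimes su+\gamma\,u\otimes u .
\]
By the identities above, $\B(K)=0$ means $z=sy$ and $\gamma=\kappa\nu(s)$. This is
\eqref{g4}. Since $s^2=\nu(s)\Id$, the product $s(g-g_0)$ is symmetric. So the second
condition in \eqref{H} reduces to $\delta(s,g_0)=0$.

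(2) Two Hamiltonian operators are compatible exactly when their sum is Hamiltonian. In
cases (a) and (b) the sum is again of the form \eqref{g4}, so both give trios.

For the converse, project the second factor of $K$ onto $S$ along $V$. This gives a
tensor $\bar K$ which depends linearly on $K$. For \eqref{g4} it is
\[
\bar K=\alpha\otimes s,\qquad\alpha=(y,\beta,\kappa s)\in U\oplus\KK\oplus S .
\]
Suppose that the sum of the two operators is Hamiltonian. If $\bar K=\bar K'=0$, both
metrics are constant, and (a) holds with $s=s'=0$. If $\bar K\ne0$ and $\bar K'=0$,
then (1) applied to the sum gives $\delta(s,g_0')=0$, and we may take $s'=s$. The case
$\bar K=0\ne\bar K'$ is symmetric.

Let both tensors be non-zero. Their sum has rank at most one, so either $s,s'$ or
$\alpha,\alpha'$ are proportional. In the first case we rescale $s'$ and obtain (a).
Otherwise $s,s'$ are independent, and we rescale $s'$ so that $\alpha'=\alpha$. Then
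$y'=y$, $\beta'=\beta$ and $\kappa s=\kappa's'$, whence $\kappa=\kappa'=0$. The sum has
parameters $s+s'$ and $g_0+g_0'$. The condition $\delta(s+s',g_0+g_0')=0$ gives (b).
\end{proof}

When $s,s'$ are independent and $(y,\beta)\neq0$, the space \eqref{E} in family (b) is
$V\oplus\KK(s+\lambda s')$. So the summand $E_1$ in Definition~\ref{def:pencil} is
really needed.

\subsection{Case $n=4$: examples}
The tail of the operator with metric \eqref{g4} is
\[
-\beta\bigl(u_x\dx^{-1}su_x+su_x\dx^{-1}u_x\bigr)
-\kappa\bigl(su_x\dx^{-1}su_x+\nu(s)\,u_x\dx^{-1}u_x\bigr).
\]
For $s\ne0$, the operator is therefore local when $\beta=\kappa=0$, and it has
localizable shape when $\kappa=0$. The latter case contains all $288$ subcases of
\cite{LV}. In the notation of that paper, its local example is \eqref{g4} with
\[
su=(u^2,0,u^4,0),\qquad y=(b^{11}_2,0,0,b^{13}_1),\qquad\beta=\kappa=0,
\]
and its non-local example is \eqref{g4} with
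\[
su=(0,u^1,0,u^3),\qquad y=(0,b^{22}_1,0,0),\qquad\beta=-w^2_1,\qquad\kappa=0 .
\]

\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9},
Springer, 2005.

\bibitem{Doyle} P.W. Doyle, Differential geometric Poisson bivectors in one space
variable, \emph{J. Math. Phys.} 34 (1993), 1314--1338.

\bibitem{DV} M. Duflo, M. Vergne, Une propri\'et\'e de la repr\'esentation coadjointe
d'une alg\`ebre de Lie, \emph{C. R. Acad. Sci. Paris} 268 (1969), A583--A585.

\bibitem{Fer} E.V. Ferapontov, Nonlocal Hamiltonian operators of hydrodynamic type:
differential geometry and applications, \emph{Amer. Math. Soc. Transl. (2)} 170
(1995), 33--58.

\bibitem{FPV} E.V. Ferapontov, M.V. Pavlov, R.F. Vitolo, Projective-geometric aspects
of homogeneous third-order Hamiltonian operators, \emph{J. Geom. Phys.} 85 (2014),
16--28.

\bibitem{GGV} G. Gubbiotti, B. van Geemen, P. Vergallo, Line geometry of pairs of
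second-order Hamiltonian operators and quasilinear systems, arXiv:2403.09152.

\bibitem{GOSV} G. Gubbiotti, F. Oliveri, E. Sgroi, P. Vergallo, Lie algebras with
compatible scalar products for non-homogeneous Hamiltonian operators,
arXiv:2502.05137.

\bibitem{HM} M. Hazewinkel, C.F. Martin, A short elementary proof of Grothendieck's
theorem on algebraic vectorbundles over the projective line, \emph{J. Pure Appl.
Algebra} 25 (1982), 207--211.

\bibitem{LOV1} P. Lorenzoni, S. Opanasenko, R. Vitolo, Compatible pairs of Hamiltonian
operators of the first and third orders, \emph{J. Phys. A} 59 (2026), 255202;
arXiv:2602.14739.

\bibitem{LOV2} P. Lorenzoni, S. Opanasenko, R. Vitolo, Hamiltonian operators of the
first and higher orders: compatibility and reciprocal invariance, arXiv:2612.29030.

\bibitem{LSV} P. Lorenzoni, A. Savoldi, R. Vitolo, Bi-Hamiltonian structures of KdV
type, \emph{J. Phys. A} 51 (2018), 045202.

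\bibitem{LV} P. Lorenzoni, R. Vitolo, Bi-Hamiltonian structures of KdV type, cyclic
Frobenius algebrae and Monge metrics, \emph{J. Phys. A} 57 (2024), 485202;
arXiv:2311.13932.

\bibitem{OR} P.J. Olver, P. Rosenau, Tri-Hamiltonian duality between solitons and
solitary-wave solutions having compact support, \emph{Phys. Rev. E} 53 (1996),
1900--1906.

\bibitem{Pot} G.V. Pot\"emin, On Poisson brackets of differential-geometric type,
\emph{Soviet Math. Dokl.} 33 (1986), 30--33.

\bibitem{SS} I.A.B. Strachan, B.M. Szablikowski, Novikov algebras and a classification
of multicomponent Camassa--Holm equations, arXiv:1309.3188.

\bibitem{VV} P. Vergallo, R. Vitolo, Projective geometry of homogeneous second order
Hamiltonian operators, arXiv:2203.04237.

\end{thebibliography}
\end{document}
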